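\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kl}{K_{\mathrm{loc}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Prime factorization of E$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

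\begin{abstract}
We prove that any two tensor product decompositions of a spatial E$_0$-semigroup have a common refinement up to cocycle conjugacy. Hence a spatial E$_0$-semigroup factors into primes in at most one way. We also prove that generalized CCR flows of multiplicity one are prime, which yields uncountably many prime E$_0$-semigroups of type III. Spatiality is essential: in type III an aligned E$_0$-semigroup need not be prime, prime factorizations need not be unique, and non-trivial prime factors need not exist.
\end{abstract}
\maketitle

All Hilbert spaces below are separable. An \emph{E$_0$-semigroup} is a point-$\sigma$-weakly continuous semigroup $\alpha=\{\alpha_t\}_{t\ge0}$ of normal unital $*$-endomorphisms of $\fb(\fH)$, where $\fH$ is infinite-dimensional. It is \emph{trivial} if it consists of automorphisms, \emph{spatial} if it has a unit, and of \emph{type III} if it has none. We write $\sim$ for cocycle conjugacy. If $\alpha\sim\beta\otimes\gamma$ we call $\beta$ a \emph{factor} of $\alpha$, and $\alpha$ is \emph{prime} if $\beta$ or $\gamma$ is trivial in every such decomposition. A \emph{subordinate} of $\alpha$ is a CP-semigroup $\beta$ such that every $\alpha_t-\beta_t$ is completely positive. As in \cite{JMP11}, $\fs(\alpha)$ is the set of subordinates $\beta$ for which no $e^{kt}\beta_t$ with $k>0$ is a subordinate, and $\alpha$ is \emph{aligned} if $\fs(\alpha)$ is totally ordered. Our general reference is \cite{Arv03}.

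Jankowski, Markiewicz and Powers proved in \cite{JMP11} that aligned spatial E$_0$-semigroups are prime, and obtained uncountably many primes of type II$_0$. Further examples of this type appear in \cite{Lie14, JMP18}, and primes of type II$_k$ with $k\ge1$ come from \cite{Lie09, MP09, Tsi08}. These results depend on units, and they do not address uniqueness of factorization. Many E$_0$-semigroups of type III have been constructed \cite{Pow87, Tsi03, IS08, IS10, Flo26}, but we know of none that has been shown to be prime. Skeide \cite{Ske10} recorded this as an open question, and proposed the generalized CCR flows of multiplicity one as candidates.

In this paper we show that any two decompositions of a spatial E$_0$-semigroup have a common refinement (Theorem~\ref{refine}). No alignment and no restriction on the index is needed. It follows that prime factorization is unique in the spatial case, and that an aligned spatial E$_0$-semigroup is prime in the stronger sense of Euclid's lemma (Corollary~\ref{upf}). We then prove that all cocycle conjugacies and tensor decompositions of generalized CCR flows come from linear maps (Theorem~\ref{rigid}), and we confirm that Skeide's candidates are prime (Corollary~\ref{one}). Finally we show that spatiality cannot be removed, either from the theorem of \cite{JMP11} (Theorem~\ref{aligned}) or from ours (Theorem~\ref{fail}).

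The spatial argument is an operator form of the random set method of Tsirelson and Liebscher \cite{Tsi03, Lie09}. The use of Weyl cocycles in type III goes back to Bhat and Srinivasan \cite{BS05}. Izumi \cite{Izu09} proved that there are always enough of them, and obtained the linear classification in the case where one of the two flows has type I. We add an intrinsic characterization of these cocycles, based on the commutator estimate familiar from the Zassenhaus lemma. The tensor flip is used as in the rigidity theory of II$_1$ factors.

Let $E$ be the product system of $\alpha$. It determines $\alpha$ up to cocycle conjugacy, and every product system arises in this way \cite{Arv03}. Subsystems of $E$ are automatically measurable, and algebraically isomorphic product systems are isomorphic (see \cite[Corollary~7.16]{Lie09} and \cite[Section~1]{BLM18}). The \emph{local algebras} of $\alpha$ are $\cA(t)=\alpha_t(\fb(\fH))'=\fb(E_t)$ and $\cA(I)=\alpha_s(\cA(t))$ for $I=(s,s+t)$. The letters $I,J$ denote intervals, and $\cP$ denotes a finite partition of $(0,t)$ into intervals. Partitions are directed by refinement, and $\cA(t)=\bigotimes_{I\in\cP}\cA(I)$.

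A \emph{local cocycle} is a family of contractions $C(t)\in\cA(t)$ with $C(0)=1$ and $C(s+t)=C(s)\alpha_s(C(t))$. We put $C(I)=\alpha_s(C(t))$ for $I=(s,s+t)$. Pointwise products and adjoints of local cocycles are local cocycles. The subordinates of $\alpha$ are the semigroups $C(t)\alpha_t(\cdot)$, where $C$ is a strongly continuous positive local cocycle \cite[Theorem~3.4]{Pow03}. A \emph{projection cocycle} is a local cocycle $Q$ of non-zero projections, that is, a subsystem of $E$. As $t\downarrow0$, $Q(t)$ increases to a non-zero projection of $\bigcap_t\cA(t)=\cc$. Since the predual of $\alpha$ is a $C_0$-semigroup, it follows that $Q(I)\to1$ strongly as $|I|\to0$, uniformly for $I$ in a bounded set. In particular $Q$ is strongly continuous.

A \emph{local isomorphism} from $\alpha$ to $\beta$ is a $*$-isomorphism $\theta:\bigcup_t\cA^\alpha(t)\to\bigcup_t\cA^\beta(t)$ which maps each $\cA^\alpha(t)$ onto $\cA^\beta(t)$ and satisfies $\theta\alpha_t=\beta_t\theta$. The following is a standard reformulation of Arveson's classification.

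\begin{lemma}\label{local}
We have $\alpha\sim\beta$ if and only if there is a local isomorphism from $\alpha$ to $\beta$.
\end{lemma}
\begin{proof}
If $\beta_t=\Ad U_t\circ\alpha_t$ for an $\alpha$-cocycle $U$, take $\theta=\Ad U_t$ on $\cA^\alpha(t)$. Conversely, choose Borel sections of unit vectors $\xi_t\in E^\alpha_t$ and $\eta_t\in E^\beta_t$ with $\eta_t\eta_t^*=\theta(\xi_t\xi_t^*)$. Then $\xi\mapsto\theta(\xi\xi_t^*)\eta_t$ is a Borel family of unitaries $E_t^\alpha\to E_t^\beta$ implementing $\theta$. It is multiplicative up to a Borel multiplier of $(0,\infty)$, and all such multipliers are trivial \cite[Chapter~3]{Arv03}.
\end{proof}

\section*{Spatial E$_0$-semigroups}

Fix a product system $E$ with a normalized unit $u$, and let $\Pi$ be the projection cocycle onto $\cc u$. The type I part of $E_t$ is a Fock space $\Gamma(L^2((0,t);\fh))$ with vacuum $u_t$. By \cite[Proposition~3.33]{Lie09} (see also \cite{BLM18}), it is the spectral subspace on which
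$$
M(t)=\sup_{\cP}\sum_{I\in\cP}(1-\Pi(I))
$$
is finite. Such suprema are taken in the extended positive part of an abelian von Neumann algebra. If $T$ is a continuous local cocycle with $Tu=T^*u=u$, then the type I part reduces $T$, and $T$ acts there as $\Gamma(1\otimes\dot T)$ for a contraction $\dot T$ on $\fh$ (see \cite{Bha01}).

For $k\in\fb(\fh)$, let $k[I]\in\cA(I)$ act as $1\otimes k$ on the one-particle space $L^2(I;\fh)$, and as zero on its orthogonal complement. Put $k[\cP]=\sum_{I\in\cP}k[I]$, and let $\Pi_1(I)=1[I]$ be the one-particle projection. If $I$ is partitioned into intervals $J$, then
\begin{equation}\label{split}
k[I]=\sum_J k[J]\prod_{J'\ne J}\Pi(J')=\Pi_1(I)\sum_Jk[J].
\end{equation}
Passing to a common refinement, we see that $k[I]$ commutes with $k'[I']$ for all $I,I'$ when $k$ commutes with $k'$. Similarly $k[I]$ commutes with $T(t)$ when $k$ commutes with $\dot T$ and $I\subset(0,t)$. For $k\ge0$ the net $k[\cP]$ is increasing.

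Suppose that $E=F\otimes G$. By Arveson's addition theorem \cite[Chapter~3]{Arv03}, $u=u^F\otimes u^G$ for units of $F$ and $G$, and the type I part of $E$ is the tensor product of those of $F$ and $G$. We identify $F$ and $G$ with the subsystems $F\otimes u^G$ and $u^F\otimes G$, and write $Q_F,Q_G$ for their projection cocycles. Then $\dot Q_F+\dot Q_G=1$. Superscripts $F$ and $G$ denote restrictions to these subsystems.

\begin{lemma}\label{indep}
Let $E=F\otimes G$, and let $R\ge\Pi$ be a projection cocycle which commutes with $Q_F$ and $Q_G$. Then
\begin{equation}\label{sup}
1-R^F(t)\otimes R^G(t)=\bigvee\big\{(1-R(I))P(I): I\subset(0,t),\ P\in\{Q_F,Q_G\}\big\}.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry it suffices to show that $(1-R^F(t))\otimes1$ is the supremum of the projections $(1-R(I))Q_F(I)=(1-R^F(I))\otimes\Pi^G(I)$. It dominates each of them. Given $0=s_0<\dots<s_n=t$, put $I_j=(s_{j-1},s_j)$ and $r_j=R^F(s_{j-1})-R^F(s_j)$. The $r_j$ are orthogonal projections with sum $1-R^F(t)$, and $r_j\le 1-R^F(I_j)$. Hence $\sum_jr_j\otimes\Pi^G(I_j)$ lies below the supremum. It converges strongly to $(1-R^F(t))\otimes1$ as the mesh tends to zero, because
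$$
\Big\|\sum_jr_j\xi\otimes(1-\Pi^G(I_j))\eta\Big\|\le\|\xi\|\max_j\|(1-\Pi^G(I_j))\eta\|\to0. \qedhere
$$
\end{proof}

\begin{definition}
Projection cocycles $Q,Q'\ge\Pi$ are \emph{complementary} if for every $t$
$$
1-Q(t)=\bigvee_{I\subset(0,t)}(Q'(I)-\Pi(I))\quad\text{and}\quad 1-Q'(t)=\bigvee_{I\subset(0,t)}(Q(I)-\Pi(I)).
$$
\end{definition}

Complementary cocycles satisfy $QQ'=\Pi$. Taking $R=Q_F$ and $R=Q_G$ in \eqref{sup} shows that $Q_F$ and $Q_G$ are complementary.

\begin{lemma}\label{compl}
Let $E=F\otimes G$, and let $Q,Q'$ be complementary. If $\dot Q$ and $\dot Q'$ commute with $\dot Q_F$, then $Q$ commutes with $Q_F$ and $Q_G$, and $Q=Q^F\otimes Q^G$.
\end{lemma}
\begin{proof}
Let $P\in\{Q_F,Q_G\}$ and $T=Q'PQ$. Since $Q'Q=\Pi$, we have $\dot T=0$, and
$$
T(I)(1-\Pi(I))=Q'(I)\big(P(I)-\tfrac12\big)Q(I)(1-\Pi(I))
$$
has norm at most $1/2$. Taking tensor products over partitions gives $T(t)^*T(t)\le4^{-M(t)}$. Thus $T$ vanishes on the orthogonal complement of the type I part, and on the type I part it is $\Gamma(0)$. So $T=\Pi$, which says that $(Q'(I)-\Pi(I))P(I)Q(I)=0$ for all $I$. By complementarity $(1-Q(t))P(t)Q(t)=0$. Hence $P$ commutes with $Q$, and likewise with $Q'$.

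Let $\Xi$ be the right side of \eqref{sup} for $R=Q$. Clearly $\Xi\le1-Q(t)$. By \eqref{sup} for $R=\Pi$, the projection $Q'(I)-\Pi(I)=Q'(I)(1-\Pi(I))$ is the supremum of the projections $Q'(I)(P(J)-\Pi(J))$ with $J\subset I$ and $P\in\{Q_F,Q_G\}$. Each of these is at most
$$
(Q'(J)-\Pi(J))P(J)\le(1-Q(J))P(J)\le\Xi.
$$
By complementarity $\Xi=1-Q(t)$, and \eqref{sup} gives $Q=Q^F\otimes Q^G$.
\end{proof}

When the index is zero, Lemma~\ref{compl} already gives the next theorem. In general we must first rotate one decomposition, and the rotation is constructed only on a subsystem.

\begin{theorem}\label{refine}
Suppose that $\alpha_1\otimes\alpha_2\sim\beta_1\otimes\beta_2$ is spatial. Then there are E$_0$-semigroups $\gamma_{ij}$ such that
$$
\alpha_i\sim\gamma_{i1}\otimes\gamma_{i2}\quad\text{and}\quad\beta_j\sim\gamma_{1j}\otimes\gamma_{2j}\qquad(i,j=1,2).
$$
\end{theorem}
\begin{proof}
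Let $E=A\otimes B=F\otimes G$ be the two decompositions of the product system, and put $a=\dot Q_A$ and $f=\dot Q_F$. By \cite{Hal69}, $\fh$ is the sum of a reducing subspace on which $a$ and $f$ commute and one on which
$$
a=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}\cos^2\vartheta&\cos\vartheta\sin\vartheta\\ \cos\vartheta\sin\vartheta&\sin^2\vartheta\end{pmatrix}
$$
for an operator $0\le\vartheta\le\pi/2$. Let $\vartheta'$ equal $\vartheta$ on the spectral subspace $\vartheta\le\pi/4$, and $\vartheta-\pi/2$ on its complement. Let $h$ be zero on the first summand and $\left(\begin{smallmatrix}0&i\vartheta'\\-i\vartheta'&0\end{smallmatrix}\right)$ on the second. Then $h$ is self-adjoint and anticommutes with $2a-1$ and $2f-1$, and $e^{ih}ae^{-ih}$ commutes with $f$. Moreover
\begin{equation}\label{angle}
qpq\le\cos^2h\le e^{-h^2}\qquad\text{for } q\in\{a,1-a\},\ p\in\{f,1-f\}.
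\end{equation}

\emph{Step 1: $N(t)=\sup_\cP h^2[\cP]$ is finite.} Let $R(t)$ be the spectral projection on which $N(t)$ is finite. Since $N(s+t)=N(s)+\alpha_s(N(t))$, this is a projection cocycle. It dominates $\Pi$, and it commutes with $Q_A,Q_B,Q_F,Q_G$ because $h^2$ commutes with $a$ and $f$. We have
$$
h^2[I]=h^2[I]^F\otimes\Pi^G(I)+\Pi^F(I)\otimes h^2[I]^G\le h^2[I]^F\otimes1+1\otimes h^2[I]^G.
$$
Therefore $R\ge R^F\otimes R^G$, and likewise $R\ge R^A\otimes R^B$.

Let $Q\in\{Q_A,Q_B\}$ and $P\in\{Q_F,Q_G\}$. By \eqref{angle}, $(QPQ)(I)\le e^{-h^2[I]}$. Taking tensor products gives $(QPQ)(t)\le e^{-N(t)}\le R(t)$. Thus $(1-R(I))P(I)Q(I)=0$ for all $I$, and \eqref{sup} yields $Q\le R^F\otimes R^G\le R$. Hence $R^A=1$ and $R^B=1$, and so $R=1$.

\emph{Step 2: the rotation.} The unitaries $w_\cP=\exp(ih[\cP])$ commute with each other. Let $D_t\subset E_t$ be the closed subspace on which this net converges. It reduces every $w_\cP$, and the adjoints converge on it too, so the limit $w$ is a unitary operator on $D_t$. A net $w_\cP\otimes w_{\cP'}$, indexed by pairs of partitions, is Cauchy on a vector if and only if both $w_\cP\otimes1$ and $1\otimes w_{\cP'}$ are. Hence $D$ is a subsystem and $w$ is an automorphism of $D$. It fixes $u$, and it acts as $1\otimes e^{ih}$ on the one-particle space.

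Let $b$ be a projection on $\fh$ such that $2b-1$ anticommutes with $h$. We claim that
\begin{equation}\label{good}
\text{if $b[I]\xi=0$ for all $I\subset(0,t)$, then $\xi\in D_t$.}
\end{equation}
Since $b$ commutes with $h^2$, Step 1 allows us to assume that $\xi$ lies in a bounded spectral subspace of $N(t)$. Let $\cP'$ refine $\cP$, and for $J\in\cP'$ let $\hat J\in\cP$ contain $J$. By \eqref{split},
$$
(h[\cP']-h[\cP])\xi=\sum_{J\in\cP'}\xi_J,\qquad \xi_J=h[J](1-\Pi_1(\hat J))\xi.
$$
From $h=bh+hb$ we get $b[J]\xi_J=\xi_J$, whereas $b[J']\xi_J=0$ for the other $J'\in\cP'$. So the $\xi_J$ are mutually orthogonal, and \eqref{split} gives
$$
\|(w_{\cP'}-w_\cP)\xi\|^2\le\sum_J\|\xi_J\|^2=\langle\xi,(h^2[\cP']-h^2[\cP])\xi\rangle\le\langle\xi,(N(t)-h^2[\cP])\xi\rangle.
$$
The right side tends to zero, which proves \eqref{good}. Taking $b=1-a,\,a,\,1-f,\,f$ shows that $D$ contains $A$, $B$, $F$ and $G$.

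\emph{Step 3: the refinement.} Let $Q$ and $Q'$ be the projection cocycles of $wA$ and $wB$. Then $\dot Q=e^{ih}ae^{-ih}$ and $\dot Q'=1-\dot Q$, and both commute with $f$. We check that $Q$ and $Q'$ are complementary. Each $Q'(I)-\Pi(I)$ annihilates $wA_t$. Conversely, suppose that all of them annihilate $\eta\in E_t$. Since $\dot Q'[I]\le Q'(I)-\Pi(I)$, \eqref{good} with $b=\dot Q'$ shows that $\eta\in D_t$. Then $w^*\eta$ is annihilated by every $Q_B(I)-\Pi(I)$, so $w^*\eta\in A_t$ and $\eta\in wA_t$. The other identity is proved in the same way.

Lemma~\ref{compl} now gives
$$
A\cong(wA\cap F)\otimes(wA\cap G),\qquad B\cong(wB\cap F)\otimes(wB\cap G).
$$
The same argument, applied to $w^*F$, $w^*G$ and the decomposition $A\otimes B$, gives
$$
F\cong(A\cap w^*F)\otimes(B\cap w^*F),\qquad G\cong(A\cap w^*G)\otimes(B\cap w^*G).
$$
Finally $w$ maps $A\cap w^*F$ isomorphically onto $wA\cap F$, and similarly for the other three intersections. Take for the $\gamma_{ij}$ E$_0$-semigroups with these four product systems.
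\end{proof}

\begin{cor}\label{upf}
Let $\pi_1,\dots,\pi_n$ be non-trivial prime spatial E$_0$-semigroups, for instance non-trivial aligned spatial ones.
\begin{enumerate}
\item If $\beta,\gamma$ are spatial and $\pi_1$ is a factor of $\beta\otimes\gamma$, then $\pi_1$ is a factor of $\beta$ or of $\gamma$.
\item If $\pi_1\otimes\dots\otimes\pi_n\sim\beta\otimes\gamma$, then $\beta\sim\bigotimes_{j\in S}\pi_j$ and $\gamma\sim\bigotimes_{j\notin S}\pi_j$ for some set $S$.
\item If $\pi_1\otimes\dots\otimes\pi_n\sim\rho_1\otimes\dots\otimes\rho_m$ with each $\rho_j$ non-trivial and prime, then $m=n$ and, after reordering, $\rho_j\sim\pi_j$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{refine} to $\pi_1\otimes\delta\sim\beta\otimes\gamma$. One of $\gamma_{11},\gamma_{12}$ is trivial and the other is cocycle conjugate to $\pi_1$. This proves (1). Since $\delta\sim\gamma_{21}\otimes\gamma_{22}$, it also proves (2) by induction on $n$. For (3), apply (2) with $\beta=\rho_1$. Then $S$ has exactly one element, and we conclude by induction.
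\end{proof}

\section*{Gaussian E$_0$-semigroups}

Let $K$ be a complex Hilbert space and $\sigma=\operatorname{Im}\langle\cdot,\cdot\rangle$. The Weyl operators on the Fock space $\Gamma(K)$ with vacuum $\Omega$ satisfy
$$
W(z)W(z')=e^{-i\sigma(z,z')}W(z+z'),\qquad\langle\Omega,W(z)\Omega\rangle=e^{-\|z\|^2/2}.
$$
These formulas imply that $\TT W(K)$ is strongly closed in the unitary group, and that $(c,z)\mapsto cW(z)$ is a homeomorphism of $\TT\times K$ onto it.

Operators on $K$ will be real-linear. A bounded $v:K\to K'$ has a bounded adjoint $v^\sharp$, defined by $\sigma(vz,z')=\sigma(z,v^\sharp z')$. We write $\equiv$ for equality modulo Hilbert--Schmidt operators, and call $v$ \emph{almost linear} if $vi\equiv iv$. In that case $v^\sharp$ is almost linear as well. Shale's theorem \cite{Sha62} states that, for invertible $v$ with $v^\sharp v=1$, the map $W(z)\mapsto W(vz)$ extends to an automorphism of $\fb(\Gamma(K))$ if and only if $v$ is almost linear. For $e=e^\sharp=e^2$ put $\cR(e)=W(eK)''$. The algebras $\cR(e)$ and $\cR(1-e)$ commute and generate $\fb(\Gamma(K))$. So if one of them is a type I factor, the other is its commutant.

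\begin{lemma}\label{shale}
Let $v:K\to K'$ be bounded with $vv^\sharp v=v$, and put $e=v^\sharp v$ and $f=vv^\sharp$. Then $v$ is almost linear if and only if $\cR(e)$ is a type I factor and $W(z)\mapsto W(vz)$, $z\in eK$, extends to an isomorphism $\cR(e)\to\cR(f)$.
\end{lemma}
\begin{proof}
The operator $\hat v=\left(\begin{smallmatrix}1-e&v^\sharp\\v&1-f\end{smallmatrix}\right)$ on $K\oplus K'$ satisfies $\hat v^\sharp=\hat v=\hat v^{-1}$, and it is almost linear exactly when $v$ is. If it is, the corresponding automorphism maps $\cR(e)\otimes1$ onto $1\otimes\cR(f)$ in the required way. It maps $\fb(\Gamma(K))\otimes1$ onto $\cR(1-e)\otimes\cR(f)$, so $\cR(f)$ and $\cR(e)$ are type I factors. Conversely, given the isomorphism, $\hat v$ is implemented by flipping the two middle factors of $\cR(1-e)\otimes\cR(e)\otimes\cR(f)\otimes\cR(1-f)$.
\end{proof}

\begin{definition}
An E$_0$-semigroup $\alpha$ on $\fb(\Gamma(K))$ is \emph{Gaussian} if $\alpha_t(W(z))=W(S_tz)$ for a $C_0$-semigroup $S$ on $K$ with $S_t^\sharp S_t=1$.
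\end{definition}

By Lemma~\ref{shale}, each $S_t$ is then almost linear. The \emph{generalized CCR flows} are the Gaussian E$_0$-semigroups for which $S$ commutes with a conjugation of $K$. Every almost linear $C_0$-semigroup with $S_t^\sharp S_t=1$ that commutes with a conjugation defines one \cite[Section~2]{IS08}.

Put $p_t=1-S_tS_t^\sharp$, $K(t)=p_tK$ and $\Kl=\bigcup_tK(t)$. Then $\cA(t)=\cR(p_t)$. For $I=(s,s+t)$ put $p_I=p_{s+t}-p_s=S_sp_tS_s^\sharp$. Every continuous character $\chi$ of $K(t)$ has the form $e^{2i\sigma(\cdot,y)}$ with $y\in K(t)$. Thus $W(z)\mapsto\chi(z)W(z)$ is implemented on $\cA(t)$ by an element of $W(K(t))$.

A \emph{morphism} between Gaussian E$_0$-semigroups is a map $v:\Kl\to\Kl'$ which intertwines $S_t$ with $S_t'$ and $S_t^\sharp$ with $S_t'^\sharp$, such that each $vp_t$ is bounded and almost linear. Its adjoint, given on $K'(t)$ by $(vp_t)^\sharp$, is again a morphism. We call $v$ \emph{unitary} if $v^\sharp v=1$ and $vv^\sharp=1$. The morphisms from $\alpha$ to itself form a real $*$-algebra $\End(\alpha)$.

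Let $V$ be the space of continuous functions $x$ with $x(t)\in K(t)$ and $x(s+t)=x(s)+S_sx(t)$. We write $x(I)=S_sx(t)$ for $I=(s,s+t)$. For $x\in V$, the family $W(x(t))$ is a local cocycle. The \emph{multiplicity} of $\alpha$ is $\frac12\dim V$. For a generalized CCR flow this is the index of the underlying sum system in the sense of \cite{Izu09}. Let $\cP_n$ be the partition of $(0,t)$ into $n$ equal intervals, where $n$ runs over the powers of $2$. Part (1) below is due to Izumi \cite{Izu09} for generalized CCR flows.

\begin{lemma}\label{addits}
Let $\alpha$ be Gaussian and $t>0$.
\begin{enumerate}
\item The vectors $x(I)$, with $x\in V$ and $I\subset(0,t)$, span a dense subspace of $K(t)$.
\item For $x\in V$ we have $\max_{I\in\cP_n}\|x(I)\|\le n^{-1/2+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $S_{-r}=S_r^\sharp$ for $r>0$. For $y\in\Kl$, the formula $\hat y(I)=\int_\rr p_IS_ry\,dr$ defines an element $\hat y$ of $V$. Let $y\in K(t)$, let $g$ be a Lipschitz function, and let $s_I$ be the left endpoint of $I$. Since $p_IS_rp_J=0$ unless $|r-s_I+s_J|<t/n$ for $I,J\in\cP_n$, we have
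$$
\Big\|\int_\rr g(r)p_tS_ry\,dr-\sum_{I,J\in\cP_n}g(s_I-s_J)\,\widehat{p_Jy}(I)\Big\|\le \mathrm{const}\cdot\max_{J\in\cP_n}\|p_Jy\|.
$$
The right side tends to zero, because $s\mapsto p_sy$ is continuous. So the integral lies in the closed span. Letting $g$ tend to the Dirac mass at $0$, so does $y$.

(2) We may assume that $x\neq0$, and then $x(s)\ne0$ for all $s>0$. Let $\omega$ be the vacuum state and $q$ the projection onto $\cc\Omega$. Then $\eta_s=\alpha_s(q)\Omega\to\Omega$ as $s\to0$. For $X\in\cA(s)$ we have $\langle\eta_s,X\alpha_s(X)\eta_s\rangle=\omega(X)\langle\eta_s,X\eta_s\rangle$. Taking $X=W(x(s)/\|x(s)\|)$, we get $\omega(X\alpha_s(X))-\omega(X)^2\to0$, that is, $\|x(2s)\|^2/\|x(s)\|^2\to2$. Hence $\|x(t/n)\|=n^{-1/2+o(1)}$. Finally, $S$ is bounded on $[0,t]$.
\end{proof}

The following notion makes sense for every E$_0$-semigroup, and local isomorphisms preserve it.

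\begin{definition}
A unitary local cocycle $U$ is \emph{small} if, for each $t$, $U(t)$ is the strong limit as $n\to\infty$ of products $\prod_{I\in\cP_n}u_I$ of unitaries $u_I\in\cA(I)$ with $\|u_I-1\|\le n^{-2/5}$.
\end{definition}

\begin{prop}\label{small}
Let $\alpha$ be Gaussian. For $x\in V$ the cocycle $W(x(t))$ is small. Conversely, if $U$ is small, then $U(t)\in\TT W(K(t))$ for all $t$.
\end{prop}
\begin{proof}
For $I\in\cP_n$ write $W(sx(I))=e^{isR_I}$. The self-adjoint operators $R_I$ commute. In a coherent state $W(z)\Omega$ each is normally distributed, and by Lemma~\ref{addits} its mean and standard deviation are at most $n^{-1/2+o(1)}$ in absolute value. So the probability that $|R_I|>n^{-2/5}$ for some $I$ tends to zero. Let $u_I$ equal $e^{iR_I}$ where $|R_I|\le n^{-2/5}$, and $1$ elsewhere. Then $\prod_Iu_I\to W(x(t))$ on coherent vectors, hence strongly.

Group commutators of unitaries satisfy $\|[u,u']-1\|\le2\|u-1\|\|u'-1\|$. Let $U,U',U''$ be small. Then $[[U(t),U'(t)],U''(t)]$ is the strong limit of the products $\prod_I[[u_I,u_I'],u_I'']$. These are within $4n\cdot n^{-6/5}$ of $1$ in norm, so the limit is $1$.

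Thus, for small $U$ and $x\in V$, the local cocycle $Z(t)=[U(t),W(x(t))]$ commutes with $W(y(t))$ for all $y\in V$ and all $t$. Factoring $Z(t)$ over subintervals, we see that it commutes with $W(y(I))$ for all $I\subset(0,t)$. By Lemma~\ref{addits}, it is a scalar. Hence $\Ad U(t)$ multiplies each $W(x(I))$ by a scalar. By density and continuity, it multiplies $W(z)$ by $\chi(z)$ for all $z\in K(t)$, where $\chi$ is a continuous character. Since $\cA(t)$ is a factor, $U(t)\in\TT W(K(t))$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\alpha$ and $\alpha'$ be Gaussian E$_0$-semigroups.
\begin{enumerate}
\item For every local isomorphism $\theta$ from $\alpha$ to $\alpha'$ there is a unique unitary morphism $v$ with $\theta(W(z))\in\TT W(vz)$ for all $z\in\Kl$. Moreover $\alpha\sim\alpha'$ if and only if there is a unitary morphism between them.
\item If $\alpha\sim\beta\otimes\gamma$, there is a projection $e=e^\sharp=e^2\in\End(\alpha)$ such that the local algebras of $\beta$ and $\gamma$ correspond to $\cR(ep_t)$ and $\cR((1-e)p_t)$. If $v$ is a morphism from $\alpha'$ to $\alpha$ with $v^\sharp v=1$ and $vv^\sharp=e$, then $\beta\sim\alpha'$.
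\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{small}, $\theta(W(x(I)))\in\TT W(K'(t))$ for $x\in V$ and $I\subset(0,t)$. By Lemma~\ref{addits} and symmetry, $\theta$ maps the group $\TT W(K(t))$ homeomorphically onto $\TT W(K'(t))$. So $\theta(W(z))=\chi(z)W(vz)$, where $v:K(t)\to K'(t)$ is an additive homeomorphism, hence real-linear. The Weyl relations show that $v$ preserves $\sigma$, and then that $\chi$ is a continuous character. Composing $\theta$ with an inner automorphism of $\cA(t)$ removes $\chi$, so $vp_t$ is almost linear by Lemma~\ref{shale}. From $\theta\alpha_t=\alpha_t'\theta$ we get $vS_t=S_t'v$. Applying $S_t'^\sharp v$ to $z=p_tz+S_tS_t^\sharp z$ gives $S_t'^\sharp vz=vS_t^\sharp z$. Hence $v$ is a unitary morphism. Conversely, a unitary morphism defines a local isomorphism by Lemma~\ref{shale}, and Lemma~\ref{local} applies.

(2) Write $\cA(t)=\cM(t)\otimes\cN(t)$ according to the decomposition. Exchanging the two copies of $\cM(t)$ defines a local automorphism $\varphi$ of the Gaussian E$_0$-semigroup $\alpha\otimes\alpha$. By (1),
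$$
\varphi(W(z)\otimes1)\in\TT\,W(e'z)\otimes W(ez)
$$
for some $e,e'\in\End(\alpha)$. For $z\in K(t)$ the left side lies in $\cN(t)\otimes\cM(t)$. Slicing gives $W(e'z)\in\cN(t)$ and $W(ez)\in\cM(t)$. Applying $\varphi$ once more gives $W(z)\in\TT W(e'z)W(ez)$, so $e'=1-e$. Since $\cM(t)$ and $\cN(t)$ commute, $e^\sharp(1-e)=0$, and therefore $e=e^\sharp=e^2$. The subalgebras $\cR(ep_t)\subset\cM(t)$ and $\cR((1-e)p_t)\subset\cN(t)$ generate $\cA(t)$, so both inclusions are equalities. Given $v$, Lemma~\ref{shale} shows that $W(z)\mapsto W(vz)$ defines a local isomorphism from $\alpha'$ to $\beta$.
\end{proof}

In (2), $\beta$ is trivial exactly when $e=0$. So $\alpha$ is prime whenever $0$ and $1$ are the only projections in $\End(\alpha)$.

\begin{cor}\label{one}
Every Gaussian E$_0$-semigroup of multiplicity one is prime. In particular, the type III examples of Tsirelson \cite{Tsi03} and of Izumi and Srinivasan \cite{IS08} are prime.
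\end{cor}
\begin{proof}
For $x,y\in V$ we have $\sigma(x(I),y(J))=|I\cap J|\,\sigma(x(1),y(1))$. By Lemma~\ref{addits}, the alternating form $\sigma(x(1),y(1))$ on $V$ is non-degenerate, and $\End(\alpha)$ acts faithfully on $V$. A projection in $\End(\alpha)$ splits $V$ into two subspaces which are orthogonal for this form, so both have even dimension. If $\dim V=2$, one of them is zero. The examples mentioned arise from perturbations of the shift on $L^2(0,\infty)$, and have multiplicity one (see \cite{IS08, Izu09}).
\end{proof}

The same estimate controls subsystems.

\begin{prop}\label{sub}
If a Gaussian E$_0$-semigroup $\alpha$ has a projection cocycle $Q\ne1$, then the CCR flow of index one is a factor of $\alpha$.
\end{prop}
\begin{proof}
For $x\in V$ define continuous local cocycles
$$
T_x(t)=Q(t)W(x(t))Q(t),\qquad Y_x(t)=W(x(t))T_x(t)^*.
$$
Let $u_I,u_I',u_I''$ be the approximating unitaries for the small cocycles of $x,y,x'\in V$, and write $q_I=Q(I)$. Then $Z(t)=Y_x(t)^*Y_y(t)$ is the strong limit of the products of the contractions
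$$
z_I=q_Iu_Iq_I\,u_I^*u_I'\,q_Iu_I'^*q_I.
$$
The terms of first order in $u_I-1$ and $u_I'-1$ cancel, so $\|z_I-q_I\|=O(n^{-4/5})$. Thus $z_I$ commutes with $q_Iu_I''q_I$ up to $O(n^{-6/5})$ in norm, and $Z(t)$ commutes with $T_{x'}(t)$. Factoring over subintervals and using Lemma~\ref{addits}, we find that $Z(t)$ is central in $Q(t)\cA(t)Q(t)$. Hence
\begin{equation}\label{kernel}
Y_x(t)^*Y_y(t)=e^{\kappa(x,y)t}Q(t)
\end{equation}
for some $\kappa(x,y)\in\cc$. Since $Y_x^*Y_x=T_xT_x^*$ and $T_x^*=T_{-x}$, it follows that $T_x(t)$ is invertible on $F_t=Q(t)E_t$.

Let $G_t$ be the norm closed span of the products $\prod_{I\in\cP}Y_{x_I}(I)$, with $x_I\in V$. By \eqref{kernel}, the formula $Y^*Y'=\langle Y,Y'\rangle Q(t)$ makes $G_t$ a Hilbert space, and $Y\otimes\xi\mapsto Y\xi$ is a multiplicative family of isometries $G_t\otimes F_t\to E_t$. The range contains $W(\sum_Ix_I(I))F_t$ for all choices of the $x_I$, so it is all of $E_t$. The system $G$ has separable fibers and is generated by the units $Y_x$, whose inner products are $e^{\kappa(x,y)t}$. It is therefore isomorphic to the product system of a CCR flow \cite{Arv03}. Its index is at least one, because $F\ne E$.
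\end{proof}

\section*{E$_0$-semigroups of type III}

We now construct generalized CCR flows whose morphisms can be computed. They are vector-valued versions of Tsirelson's off-white noises. Let $\fk$ be a complex Hilbert space with a conjugation, and let $c=(c_k)_{k\ge1}$ be any sequence of self-adjoint Hilbert--Schmidt operators on $\fk$ that commute with the conjugation. Choose $\lambda_k>0$ with $\lambda_{k+1}\ge2\lambda_k$ and $\sum_k\lambda_k^{-1/2}\|c_k\|_2<\infty$. When several sequences are compared, we use the same $\lambda_k$ for all of them.

Fix a real even Schwartz function $\psi$ with $\|\psi\|_2=1$, whose Fourier transform is supported in $\{1\le|p|\le2\}$. Let $D_k$ be convolution by $\lambda_k\psi(\lambda_k\,\cdot)$ on $L^2(\rr)$. The $D_k$ have mutually orthogonal ranges, and $\|D_k1_{(0,t)}\|_2^2=t\lambda_k$. The norms $\|D_k\|$ and $\|D_k1_{(s,\infty)}-1_{(s,\infty)}D_k\|_2$ are finite and independent of $k$ and $s$. Hence
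$$
\tilde Y=\sum_k\lambda_k^{-1/2}D_k\otimes c_k
$$
is bounded, it commutes with each $1_{(s,\infty)}$ modulo Hilbert--Schmidt operators, and $\tilde Y1_{(0,t)}$ is compact.

Let $Y$ be the compression of $\tilde Y$ to $K=L^2((0,\infty);\fk)$, and put $Xz=Y\bar z$. Then $Xi=-iX$ and $X^\sharp=-X$, so $e^{X/2}$ preserves $\sigma$. If $S^0$ is the right shift, then $XS_t^0\equiv S_t^0X$, and so
$$
S_t=e^{X/2}S^0_te^{-X/2}\equiv S_t^0.
$$
This semigroup commutes with the conjugation, and it defines a generalized CCR flow $\alpha^c$ of multiplicity $\dim\fk$. Direct sums of sequences correspond to tensor products.

\begin{lemma}\label{crit}
The morphisms from $\alpha^c$ to $\alpha^{c'}$ are the maps $e^{X'/2}(1\otimes a)e^{-X/2}$, where $a:\fk\to\fk'$ is bounded and complex-linear and
\begin{equation}\label{l2}
\sum_k\|ac_k-c_k'\bar a\|_2^2<\infty.
\end{equation}
Here $\bar a\xi=\overline{a\bar\xi}$. The adjoint morphism corresponds to $a^*$.
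\end{lemma}
\begin{proof}
A locally bounded map which intertwines the shifts and their adjoints has the form $1\otimes a$, with $a$ bounded and real-linear. So it remains to decide when $e^{X'/2}be^{-X/2}$ is almost linear, where $b=1_{(0,t)}\otimes a$. Since $e^{-X/2}ie^{X/2}=ie^X$, the condition is $bie^X\equiv ie^{X'}b$. As $1_{(0,t)}X$ and $X'1_{(0,t)}$ are compact, this forces $1_{(0,t)}\otimes(ai-ia)$ to be compact, so $a$ is complex-linear. The condition then reads $be^X\equiv e^{X'}b$. By the holomorphic functional calculus it is equivalent to $bX\equiv X'b$, that is, to $bY\equiv Y'\bar b$. Modulo Hilbert--Schmidt operators, $bY-Y'\bar b$ is
$$
\sum_k\lambda_k^{-1/2}D_k1_{(0,t)}\otimes(ac_k-c_k'\bar a).
$$
The summands have orthogonal ranges, so the squared Hilbert--Schmidt norm of this operator is $t$ times the sum in \eqref{l2}.
\end{proof}

We identify each morphism with the corresponding $a$. For $r\ge0$, let $\alpha^r$ be the flow given by $\fk=\cc$ and $c_k=r$ for all $k$. Thus $\alpha^0$ is the CCR flow of index one.

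\begin{theorem}\label{aligned}
The E$_0$-semigroups $\alpha^r$, $r>0$, are prime, of type III, and pairwise not cocycle conjugate. If $r_1,\dots,r_n>0$ are distinct and $\alpha=\alpha^{r_1}\otimes\dots\otimes\alpha^{r_n}$, then $\fs(\alpha)=\{\alpha\}$. In particular, for $n\ge2$, $\alpha$ is aligned but not prime.
\end{theorem}
\begin{proof}
Each $\alpha^r$ is prime by Corollary~\ref{one}. By Lemma~\ref{crit}, the morphisms from $\alpha^r$ to $\alpha^{r'}$ are the numbers $a$ with $ar=r'\bar a$. There are no non-zero ones if $r\ne r'$, and they are the real numbers if $r=r'>0$. So the $\alpha^r$ are pairwise not cocycle conjugate, and $\End(\alpha)=\rr^n$.

By Theorem~\ref{rigid}, each non-trivial factor of $\alpha$ is cocycle conjugate to a product of some of the $\alpha^{r_j}$, and none of these is cocycle conjugate to $\alpha^0$. By Proposition~\ref{sub}, the only projection cocycle of $\alpha$ is $1$. In particular $\alpha$ has no units. The case $n=1$ shows that each $\alpha^r$ with $r>0$ has type III.

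Let $C$ be a continuous positive local cocycle of $\alpha$. Its support projections form a projection cocycle, so $C(t)$ is injective. For real $s$, conjugation by the unitary local cocycle $C(t)^{is}$ is a local automorphism. Theorem~\ref{rigid} gives a homomorphism from $\rr$ to the unitary group $\{\pm1\}^n$ of $\End(\alpha)$, which must be trivial. Thus $\Ad C(t)^{is}$ multiplies each Weyl operator by a scalar, and $C(t)^{is}\in\TT W(y_s)$ for some $y_s\in K(t)$. The map $s\mapsto y_s$ is additive and continuous, so $y_s=sy$. Therefore $\log C(t)$ differs by a constant from the generator of $W(sy)$. That generator has spectrum $\rr$ unless $y=0$, while $\log C(t)\le0$. So $C(t)$ is a scalar. The subordinates of $\alpha$ are therefore the semigroups $e^{-kt}\alpha_t$ with $k\ge0$, and $\fs(\alpha)=\{\alpha\}$.
\end{proof}

The first example in the next theorem imitates the fact that the sum of two M\"obius bundles over the circle is trivial.

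\begin{theorem}\label{fail}
\leavevmode
\begin{enumerate}
\item There are prime E$_0$-semigroups $\beta_0\not\sim\beta_1$ of type III with $\beta_0\otimes\beta_0\sim\beta_1\otimes\beta_1$.
\item There is an E$_0$-semigroup of type III which has no non-trivial prime factor.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $\varepsilon\in\{0,1\}$, let $\fk_\varepsilon$ be the space of locally square integrable functions on $\rr$ with $\xi(x+2\pi)=(-1)^\varepsilon\xi(x)$. We give it the pointwise conjugation and the orthonormal basis $e^{ijx}$, $j\in\mathbb Z+\varepsilon/2$. Put $\tau(s)=\max(1-|s|,0)$. For $m=2,4,8,\dots$, let $h_m$ multiply $e^{ijx}$ by $\tau(j/m)$. Let $\beta_\varepsilon$ be the flow whose sequence lists the finite rank operators
$$
m^{1/4}(h_mg+gh_m),\qquad g\in\{1,\cos x,\sin x\},
$$
in the same order for both values of $\varepsilon$.

Let $a$ be a morphism from $\beta_\varepsilon$ to $\beta_{\varepsilon'}$. Since $h_m\to1$ strongly, \eqref{l2} gives $ag=g\bar a$ for the three functions $g$. So $a$ is multiplication by a bounded real function $\phi=\sum_r\phi_re^{irx}$ with $\phi(x+2\pi)=(-1)^{\varepsilon+\varepsilon'}\phi(x)$. For such a function, \eqref{l2} is equivalent to the finiteness of
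$$
\sum_mm^{1/2}\|\phi h_m-h_m\phi\|_2^2=\sum_r|\phi_r|^2\sum_mm^{1/2}\Delta_m(r),\qquad
\Delta_m(r)=\sum_j\Big|\tau\Big(\frac jm\Big)-\tau\Big(\frac{j+r}m\Big)\Big|^2.
$$
For fixed $r$ we have $\Delta_m(r)=O(1/m)$, so the sum is finite if only finitely many $\phi_r$ are non-zero. On the other hand, $\Delta_m(r)\ge m/4$ when $|r|\ge2m$. So finiteness implies $\sum_r|r|^{3/2}|\phi_r|^2<\infty$, and hence that $\phi$ is continuous.

A continuous function with values in $\{0,1\}$ is constant, so $\beta_0$ and $\beta_1$ are prime. No continuous function with values in $\{\pm1\}$ satisfies $\phi(x+2\pi)=-\phi(x)$, so $\beta_0\not\sim\beta_1$. However,
$$
\begin{pmatrix}\cos(x/2)&-\sin(x/2)\\ \sin(x/2)&\cos(x/2)\end{pmatrix}
$$
is a unitary morphism from $\beta_0\otimes\beta_0$ to $\beta_1\otimes\beta_1$. If $\beta_\varepsilon$ had a unit, then Proposition~\ref{sub} and primeness would give $\beta_\varepsilon\sim\alpha^0$. This is impossible, since there is no unitary from $\fk_\varepsilon$ onto $\cc$.

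(2) Let $\fk=L^2(0,1)$, and let $\mathbb E_m$ be the conditional expectation for the dyadic intervals of length $2^{-m}$. Let $c$ list the operators $\mathbb E_m1_I$, where $m\ge0$ and $I$ is a dyadic interval of length at least $2^{-m}$. If $a\in\End(\alpha^c)$, then letting $m\to\infty$ in \eqref{l2} gives $a1_I=1_I\bar a$ for every dyadic $I$. So $a$ is multiplication by a real function. Each dyadic $1_I$ commutes with all but finitely many $c_k$, so it belongs to $\End(\alpha^c)$.

A non-trivial factor $\beta$ of $\alpha^c$ thus corresponds to a projection $1_\Lambda\in\End(\alpha^c)$, where $\Lambda$ has positive measure. Let $\delta_\Lambda$ be the flow given by $L^2(\Lambda)$ and the sequence $1_\Lambda c_k1_\Lambda$. Since $1_\Lambda$ satisfies \eqref{l2}, so does the inclusion $L^2(\Lambda)\to\fk$. Hence $\beta\sim\delta_\Lambda$ by Theorem~\ref{rigid}. Some dyadic interval cuts $\Lambda$ into two sets $\Lambda_1,\Lambda_2$ of positive measure, and their indicators lie in $\End(\alpha^c)$. The identification $L^2(\Lambda_1)\oplus L^2(\Lambda_2)=L^2(\Lambda)$ is then a unitary morphism, so $\beta\sim\delta_{\Lambda_1}\otimes\delta_{\Lambda_2}$ is not prime. In particular $\alpha^0$ is not a factor of $\alpha^c$, and Proposition~\ref{sub} shows that $\alpha^c$ has type III.
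\end{proof}

We remark that the lack of subordinates in Theorem~\ref{aligned} is the only way in which an aligned E$_0$-semigroup can fail to be prime. Suppose that $\beta\otimes\gamma$ is aligned, and let $C$ and $C'$ be the cocycles of elements of $\fs(\beta)$ and $\fs(\gamma)$. Both have norm one, so $C\otimes1$ and $1\otimes C'$ are comparable, which forces $C=1$ or $C'=1$. Hence $\fs(\beta)=\{\beta\}$ or $\fs(\gamma)=\{\gamma\}$. Two questions are not settled here: whether every non-trivial spatial E$_0$-semigroup has a non-trivial prime factor, and whether the original type III example of Powers \cite{Pow87} is prime.

\begin{thebibliography}{BLM18}

\bibitem[Arv03]{Arv03}
W.~Arveson, \emph{Noncommutative dynamics and $E$-semigroups}, Springer Monographs in Mathematics, Springer-Verlag, New York, 2003.

\bibitem[Bha01]{Bha01}
B.~V.~R. Bhat, \emph{Cocycles of CCR flows}, Mem. Amer. Math. Soc. \textbf{149} (2001), no.~709.

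\bibitem[BLM18]{BLM18}
B.~V.~R. Bhat, J.~M. Lindsay, and M.~Mukherjee, \emph{Additive units of product systems}, Trans. Amer. Math. Soc. \textbf{370} (2018), arXiv:1707.05656.

\bibitem[BS05]{BS05}
B.~V.~R. Bhat and R.~Srinivasan, \emph{On product systems arising from sum systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{8} (2005), 1--31.

\bibitem[Flo26]{Flo26}
R.~Floricel, \emph{Factorizing random sets and type III Arveson systems}, arXiv:2603.07838, 2026.

\bibitem[Hal69]{Hal69}
P.~R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem[IS08]{IS08}
M.~Izumi and R.~Srinivasan, \emph{Generalized CCR flows}, Comm. Math. Phys. \textbf{281} (2008), 529--571.

\bibitem[IS10]{IS10}
M.~Izumi and R.~Srinivasan, \emph{Toeplitz CAR flows and type I factorizations}, Kyoto J. Math. \textbf{50} (2010), 1--32.

\bibitem[Izu09]{Izu09}
M.~Izumi, \emph{Every sum system is divisible}, Trans. Amer. Math. Soc. \textbf{361} (2009), arXiv:0708.1591.

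\bibitem[JMP11]{JMP11}
C.~Jankowski, D.~Markiewicz, and R.~T. Powers, \emph{Aligned CP-semigroups}, arXiv:1107.2053, 2011.

\bibitem[JMP18]{JMP18}
C.~Jankowski, D.~Markiewicz, and R.~T. Powers, \emph{Classification of $q$-pure $q$-weight maps over finite dimensional Hilbert spaces}, arXiv:1807.09824, 2018.

\bibitem[Lie09]{Lie09}
V.~Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc. \textbf{199} (2009), no.~930.

\bibitem[Lie14]{Lie14}
V.~Liebscher, \emph{The relation of spatial and tensor product of Arveson systems: the random set point of view}, arXiv:1409.2801, 2014.

\bibitem[MP09]{MP09}
D.~Markiewicz and R.~T. Powers, \emph{Local unitary cocycles of spatial $E_0$-semigroups}, J. Funct. Anal. \textbf{256} (2009), 1511--1543.

\bibitem[Pow87]{Pow87}
R.~T. Powers, \emph{A non-spatial continuous semigroup of $*$-endomorphisms of $\fb(\fH)$}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 1053--1069.

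\bibitem[Pow03]{Pow03}
R.~T. Powers, \emph{Continuous spatial semigroups of completely positive maps of $B(H)$}, New York J. Math. \textbf{9} (2003), 165--269.

\bibitem[Sha62]{Sha62}
D.~Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. \textbf{103} (1962), 149--167.

\bibitem[Ske10]{Ske10}
M.~Skeide, \emph{Constructing proper Markov semigroups for Arveson systems}, arXiv:1006.2211, 2010.

\bibitem[Tsi03]{Tsi03}
B.~Tsirelson, \emph{Non-isomorphic product systems}, Advances in quantum dynamics, Contemp. Math., vol.~335, Amer. Math. Soc., Providence, RI, 2003, pp.~273--328.

\bibitem[Tsi08]{Tsi08}
B.~Tsirelson, \emph{On automorphisms of type II Arveson systems (probabilistic approach)}, New York J. Math. \textbf{14} (2008), 539--576.

\end{thebibliography}
\end{document}
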